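\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Almost Sure Uniqueness of Signature
in the Non-Markov Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boedihardjo and Geng that, under a
nondegeneracy condition on line integrals, the signature determines the sample
paths of a process up to reparametrization outside a null set. Two paths with
the same signature visit any finite family of separated cubes in the same
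order, so by compactness each is a monotone time change of the other. No
approximation scheme and no density assumption are needed. For Gaussian
processes, including fractional Brownian motion with $H>1/4$, the
Ornstein-Uhlenbeck process and the Brownian bridge, an identity between two
second derivatives replaces the Malliavin calculus. We also show that a
convention on the lifting, used tacitly in the original proof, cannot be
omitted.
\end{abstract}

\section{Introduction}

The signature of a path is the series of all its iterated integrals. It was
introduced by K.T. Chen, who proved in \cite{Chen58} that it separates
irreducible piecewise regular paths. B. Hambly and T. Lyons \cite{HL10} showed
that a path of bounded variation is determined by its signature up to tree-like
pieces. H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY16} extended
this to the rough paths of \cite{Lyons98}, and Geng \cite{Geng17} gave a
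reconstruction in that generality. Recently W. Schachermayer, J. Teichmann and
V. Tissot-Daguette \cite{STT26} found an elementary proof of the Hambly-Lyons
theorem by winding numbers, and indicated how its harder half extends to rough
paths.

For a random path one expects no tree-like pieces. Y. Le Jan and Z. Qian
\cite{LQ13} proved that Brownian paths are almost surely determined by their
signatures, and Geng and Qian \cite{GQ16} treated hypoelliptic diffusions.
Boedihardjo and Geng \cite{BG15} removed the Markov property. They proved
uniqueness under three assumptions (A), (B), (C) on the law, and verified these
for a class of Gaussian processes. Geng and S. Wang \cite{GW22} later studied
the nondegeneracy of line integrals along rough differential equations.

There are two known ways to such results. The proof in \cite{BG15} recovers the
route of the path through a grid of cubes by an induction, shows that the
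resulting polygons converge by estimating excursions between the cubes, and
then studies a Fr\'echet-type metric. The other way, followed for Brownian
motion in \cite{BGLQ}, is to show that the signature path
$t\mapsto S(x)_{0,t}$ is injective and to appeal to the deterministic theorem.
The work then lies in the proof of that theorem, which in both \cite{BGLY16}
and \cite{STT26} integrates one forms along finite dimensional projections of
arcs in the tensor algebra.

The purpose of this paper is to give a proof which needs neither the grid nor
the signature path. We place cubes only around \emph{finitely many points} of
one path, and ignore what happens between them. One application of Chen's
identity shows that the other path visits these cubes in the same order.
Compactness turns this into an exact identity $x=x'\circ\sigma$ with $\sigma$
monotone, and the symmetry between $x$ and $x'$ forces $\sigma$ to be a
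homeomorphism. The argument is pathwise and does not use Assumption (B).

The Gaussian case also becomes shorter. In \cite{BG15,GW22} it rests on a
Malliavin density criterion, Young integration against Cameron-Martin paths,
and an almost sure roughness property of the sample paths. We use only smooth
translations. The difference of two mixed derivatives of a line integral is an
ordinary Lebesgue integral, whose sign can be read off.

Several ingredients are borrowed. Extended signatures, one forms supported in
cubes, and the recovery of a route as a longest word come from
\cite{LQ13,BG15}; the longest word also appears for axis paths in \cite{LX17}.
Proposition \ref{prop:ext} and Lemma \ref{lem:route} are versions of results in
those papers, and we prove them in full. The use of a bump form and of
Cameron-Martin derivatives to check (C) is from \cite{BG15}. The compactness we
use is Helly's selection principle, and Lemma \ref{lem:zero} is the
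one-dimensional fact underlying the Bouleau-Hirsch criterion \cite{BH91}. Our
contributions are the argument of Sections 5.2 and 5.3, the use of identity
\eqref{eq:area}, and the example in Section 7. We do not reprove the
convergence of the polygonal scheme of \cite{BG15}, which is not part of the
statement of its main theorems.

\section{Preliminaries from Rough Path Theory}

Let $W$ be the space of continuous paths $x:[0,1]\to\R^d$ with $x_0=0$, where
$d\geqslant2$. If $x$ has bounded variation, its signature over $[s,t]$ is
\[
S(x)_{s,t}=\sum_{m\geqslant0}\int_{s<u_1<\cdots<u_m<t}
dx_{u_1}\otimes\cdots\otimes dx_{u_m}.
\]
For $p\geqslant1$, the \emph{lift} of $x$ is the truncation of $S(x)$ at degree
$\lfloor p\rfloor$. Geometric $p$-rough paths are the limits of such lifts in
the $p$-variation metric $d_p$.

One forms are always smooth, and they converge when every derivative converges
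uniformly on compact sets. Cubes are open, with edges parallel to the axes. The
general theory enters through the following two standard facts, which hold in
every dimension.

\begin{thm}[\cite{Lyons98}; \cite{FV10}, Corollary 9.11, Theorems 10.47 and
10.50]\label{thm:lyons}
Let $x^{(n)}\in W$ have bounded variation, and suppose that their lifts
converge in $d_p$ to $\mathbf X$, with first level $x\in W$. Let
$0\leqslant s\leqslant t\leqslant1$.

(1) $S(x^{(n)})_{s,t}$ converges in each degree to $S(\mathbf X)_{s,t}$, where
$S(\mathbf X)$ is the multiplicative extension of $\mathbf X$.

(2) For one forms $\phi_1,\ldots,\phi_m$, the limit
\[
[\phi_1,\ldots,\phi_m]_{s,t}:=\lim_{n\to\infty}\int_{s<u_1<\cdots<u_m<t}
\phi_1(dx^{(n)}_{u_1})\cdots\phi_m(dx^{(n)}_{u_m})
\]
exists and is a continuous multilinear function of the forms. It depends on the
path only through $x_s$ and the restriction of $\mathbf X$ to $[s,t]$.
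\end{thm}

For $m=1$ the limit is the rough integral $\int_s^t\phi(dx)$. For $m=0$ it is
$1$.

\begin{thm}[Young pairing; \cite{FV10}, Section 9.4]\label{thm:pair}
In the setting of Theorem \ref{thm:lyons}, let $h^{(n)}$ be continuous
$\R^e$-valued paths of bounded variation which converge in $1$-variation. Then
the lifts of the $\R^{d+e}$-valued paths $(x^{(n)},h^{(n)})$ converge in $d_p$.
\end{thm}

\section{Main Results}

Let $\PP$ be a Borel probability measure on $W$. The assumptions of \cite{BG15}
are the following.

\medskip
\textbf{Assumption (A)}: Almost every $x$ is assigned a geometric rough path
with first level $x$. We call this assignment the \emph{lifting}, write $S(x)$
for the multiplicative extension, and use it to define integrals along $x$.

\textbf{Assumption (B)}: For each $0<t<1$, the random variable $x_t$ has a
density.

\textbf{Assumption (C)}: Each cube $Q$ carries a one form $\phi_Q$, supported
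in $\overline Q$, such that for all $0\leqslant s<t\leqslant1$,
\[
\PP\Big(x\text{ visits }Q\text{ during }(s,t),\ \text{and }
\int_s^t\phi_Q(dx)=0\Big)=0.
\]

\begin{defn}
Let $\mathcal R$ be the group of increasing homeomorphisms of $[0,1]$. We write
$x\preceq x'$ if $x=x'\circ\sigma$ for some non-decreasing map
$\sigma:[0,1]\to[0,1]$, not necessarily continuous. A \emph{pause} of $x$ is an
interval of positive length on which $x$ is constant. The lifting
\emph{respects pauses} if, for almost every $x$, we have $S(x)_{s,t}=\mathbf1$
for every pause $[s,t]$.
\end{defn}

Young liftings and limits of piecewise linear interpolations respect pauses.

\begin{thm}\label{thm:main}
Suppose that (A) and (C) hold. There is a null set $\mathcal N$ such that, for
all $x,x'\notin\mathcal N$ with $S(x)_{0,1}=S(x')_{0,1}$:

(1) $x\preceq x'$ and $x'\preceq x$;

(2) if neither path has a pause, then $x=x'\circ\sigma$ for some
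$\sigma\in\mathcal R$.

\noindent If the lifting respects pauses, then no path outside $\mathcal N$ has
a pause. In that case any two paths outside $\mathcal N$ with the same
signature differ by an element of $\mathcal R$.
\end{thm}

\begin{rem}\label{rem:convention}
Theorem 3.1 of \cite{BG15} asserts the last conclusion under (A), (B) and (C).
Its proof (Section 5.3 there) discards paths with pauses by using that a line
integral over a pause vanishes. It thus takes for granted that the lifting
respects pauses. With this reading, Theorem \ref{thm:main} contains that
theorem, with (B) removed. Without it the assertion is false, as we show in
Section 7. What remains true for an arbitrary lifting is (1), which says that
the paths agree once their pauses are deleted (Remark \ref{rem:pauses}).
\end{rem}

For the second result, put $\mathcal D=C_c^\infty((0,1);\R^d)$ and consider two
conditions.

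\medskip
(L) There are $p\geqslant1$ and a sequence of partitions with mesh tending to
zero such that, for almost every $x$, the lifts of the piecewise linear
interpolations $x^{(n)}$ converge in $d_p$.

(T) Translation by any element of $\mathcal D$ takes null sets to null sets.

\begin{thm}\label{thm:gauss}
If (L) and (T) hold, then the limit in (L) is a lifting which respects pauses,
and (A), (B), (C) hold. Conditions (L) and (T) are satisfied by the Gaussian
processes of \cite{BG15}, Section 6, and by fractional Brownian motion with
$H>1/4$, the Ornstein-Uhlenbeck process and the Brownian bridge.
\end{thm}

This contains Theorem 3.2 of \cite{BG15}. The proof of Theorem \ref{thm:main}
has three steps.

\textit{Step One.} The signature determines the order in which a path visits
finitely many separated cubes (Sections 4 and 5.1).

\textit{Step Two.} Hence equal signatures give $x\preceq x'$ (Section 5.2).

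\textit{Step Three.} On paths without pauses, $\preceq$ is antisymmetric up to
reparametrization (Section 5.3).

\section{From Signatures to Extended Signatures}

As in \cite{LQ13}, the numbers $[\phi_1,\ldots,\phi_m]_{s,t}$ are called
\emph{extended signatures}. They satisfy Chen's identity
\begin{equation}\label{eq:chen}
[\phi_1,\ldots,\phi_m]_{s,t}=\sum_{j=0}^m[\phi_1,\ldots,\phi_j]_{s,u}\,
[\phi_{j+1},\ldots,\phi_m]_{u,t},\qquad s\leqslant u\leqslant t,
\end{equation}
as one sees by splitting the simplex for $x^{(n)}$ and taking limits.

\begin{lem}\label{lem:vanish}
If some $\phi_i$ is supported in the closure of a cube $Q$, and $x$ does not
visit $Q$ during $[s,t]$, then $[\phi_1,\ldots,\phi_m]_{s,t}=0$.
\end{lem}

\begin{proof}
If the support of $\phi_i$ is a compact subset of $Q$, then $x^{(n)}$ misses it
during $[s,t]$ for large $n$. In general $\phi_i$ is a limit of such forms,
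obtained by contracting it towards the centre of $Q$.
\end{proof}

\begin{prop}\label{prop:ext}
Two geometric rough paths starting at the origin with the same signature have
the same extended signatures over $[0,1]$.
\end{prop}

\begin{proof}
Polynomial forms are dense, so by Theorem \ref{thm:lyons}(2) we may take the
$\phi_i$ polynomial. We claim that there is a finite linear combination $\ell$
of tensor coordinates such that
$[\phi_1,\ldots,\phi_m]_{0,t}=\ell(S(y)_{0,t})$ for all $t$, along every
$y\in W$ of bounded variation. This is clear for $m=0$. If it holds for $m-1$,
then the product of $[\phi_1,\ldots,\phi_{m-1}]_{0,u}$ with a coefficient of
$\phi_m$ at $y_u$ is a polynomial in the coordinates of $S(y)_{0,u}$. By the
shuffle product formula it is linear in them. Integrating a coordinate against
$dy^i_u$ gives another coordinate, which proves the claim. By Theorem
\ref{thm:lyons} the identity passes to geometric rough paths.
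\end{proof}

\section{Monotone Time Changes and the Uniqueness of Signature}

Assume (A) and (C). A cube is \emph{rational} if its centre and edge length are
rational. Call a lifted path $x$ \emph{good} if
\[
\int_s^t\phi_Q(dx)\neq0
\]
whenever $s<t$ are rational and $Q$ is a rational cube visited by $x$ during
$[s,t]$. Since $Q$ is open, such a visit also occurs during $(s,t)$. There are
countably many triples $(Q,s,t)$, so almost every path is good. Let
$\mathcal N$ be the null set of the remaining paths. The rest of the argument
is deterministic.

\subsection{The Route through Finitely Many Cubes}

Let $\mathcal F$ be a finite family of rational cubes with disjoint closures,
one of which contains the origin, and let $x$ be good. By uniform continuity,
we can cut $[0,1]$ at rational points into consecutive closed intervals
$I_1,\ldots,I_m$, during each of which $x$ visits at most one cube of
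$\mathcal F$. Take $m$ minimal. Then $x$ visits exactly one cube $Q_j$ during
$I_j$, and $Q_j\neq Q_{j+1}$, since otherwise two intervals could be merged. We
call the word $Q_1\cdots Q_m$ the \emph{route} of $x$.

A word $w=K_1\cdots K_n$ in the alphabet $\mathcal F$ is \emph{admissible} if
adjacent letters are distinct. We write $[w]$ for
$[\phi_{K_1},\ldots,\phi_{K_n}]$.

\begin{lem}\label{lem:route}
The route of $x$ is the unique longest admissible word $w$ with
$[w]_{0,1}\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:chen},
\[
[w]_{0,1}=\sum_{w=w_1\cdots w_m}[w_1]_{I_1}\cdots[w_m]_{I_m},
\]
summed over all ways to cut $w$ into $m$ possibly empty blocks. By Lemma
\ref{lem:vanish}, a term vanishes unless each $w_j$ contains no letter other
than $Q_j$. Since $w$ is admissible, $w_j$ is then empty or the single letter
$Q_j$. Hence the only admissible word of length at least $m$ with a nonzero
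term is the route. For the route the sum equals
$\prod_j\int_{I_j}\phi_{Q_j}(dx)$, which is nonzero because $x$ is good.
\end{proof}

\subsection{From Routes to a Time Change}

\begin{prop}\label{prop:order}
If $x$ and $x'$ are good and have the same signature, then $x\preceq x'$.
\end{prop}

\begin{proof}
For $\varepsilon>0$ and a finite set $T\subset[0,1]$ containing $0$, let
$C_{T,\varepsilon}$ be the set of non-decreasing maps $\sigma:[0,1]\to[0,1]$
with
\[
|x_t-x'_{\sigma(t)}|\leqslant\varepsilon\qquad\text{for all }t\in T.
\]
These are closed subsets of the compact product space $[0,1]^{[0,1]}$, and any
finite intersection of them contains another one. If they are all nonempty,
they therefore have a common element $\sigma$, and then $x=x'\circ\sigma$.

To see that $C_{T,\varepsilon}$ is nonempty, cover the finite set $x(T)$ by a
family $\mathcal F$ of rational cubes with disjoint closures and diameters less
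than $\varepsilon$. By Proposition \ref{prop:ext} and Lemma \ref{lem:route},
$x$ and $x'$ have the same route $Q_1\cdots Q_m$. Let $I_j$ and $I'_j$ be their
respective intervals, and choose $u_j\in I'_j$ with $x'_{u_j}\in Q_j$. Put
$\sigma(t)=u_j$, where $j$ is the first index with $t\in I_j$. This map is
non-decreasing. If $t\in T$, then $x_t$ lies in a cube of $\mathcal F$, which
must be $Q_j$. So $x_t$ and $x'_{\sigma(t)}$ lie in the same cube.
\end{proof}

\subsection{Mutual Time Changes Are Reparametrizations}

\begin{lem}\label{lem:rigid}
Let $x,x'\in W$ have no pauses. If $x=x'\circ\sigma$ and $x'=x\circ\tau$ with
$\sigma,\tau$ non-decreasing, then $\sigma\in\mathcal R$.
\end{lem}

\begin{proof}
The map $\theta=\tau\circ\sigma$ is non-decreasing and $x\circ\theta=x$. Fix
$t$. The iterates $\theta^n(t)$ form a monotone sequence, with some limit $l$.
If $u$ lies between $t$ and $\theta(t)$, then $\theta^n(u)$ lies between
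$\theta^n(t)$ and $\theta^{n+1}(t)$, so
\[
x_u=x_{\theta^n(u)}\longrightarrow x_l.
\]
Thus $x$ is constant between $t$ and $\theta(t)$, which forces $\theta(t)=t$.
By symmetry $\sigma\circ\tau$ is also the identity. So $\sigma$ is a
non-decreasing bijection of $[0,1]$, that is, an element of $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:order}, applied in both directions, gives (1), and Lemma
\ref{lem:rigid} gives (2). If the lifting respects pauses, add to $\mathcal N$
the null set on which it fails to do so. Suppose that $x\notin\mathcal N$ had a
pause $[s,t]$, which we may take with rational endpoints. Every line integral
over $[s,t]$ would vanish, although $x_s$ lies in a rational cube. This is
impossible because $x$ is good.
\end{proof}

\begin{rem}\label{rem:pauses}
A nonconstant path can be written as $x=z\circ\alpha$, where $z$ has no pause
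and $\alpha$ is a continuous non-decreasing surjection of $[0,1]$ (see
\cite{FR07}). Any right inverse of $\alpha$ is increasing, so
$z\preceq x\preceq z$. Write $x'=z'\circ\alpha'$ in the same way. Since
$\preceq$ is transitive, conclusion (1) and Lemma \ref{lem:rigid} show that $z$
and $z'$ differ by an element of $\mathcal R$. If $x$ is constant, (1) gives
$x'=x$.
\end{rem}

\section{The Main Example: Gaussian Processes}

Assume (L) and (T), and let $W_0$ be the Borel set of paths for which the lifts
in (L) converge. The limit gives (A). It respects pauses, because $x^{(n)}$ is
eventually constant on each compact interval interior to a pause. For
$h\in\mathcal D$ we have $h^{(n)}\to h$ in $1$-variation. Interpolation
commutes with linear maps, and linear maps act continuously on lifts, so
Theorem \ref{thm:pair} shows that $W_0+h=W_0$.

To prove (B), let $Z\subset\R^d$ be a Borel set of Lebesgue measure zero. By
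Fubini's theorem, $\PP(x_t+v\in Z)=0$ for some $v\in\R^d$. Translating this
event by some $h\in\mathcal D$ with $h_t=v$ gives $\PP(x_t\in Z)=0$.

We turn to (C). Write
$\partial_hG(x)=\frac{d}{d\lambda}G(x+\lambda h)|_{\lambda=0}$.

\begin{lem}\label{lem:zero}
Let $h\in\mathcal D$, and let $G:W_0\to\R$ be a Borel function such that
$\partial_hG$ exists everywhere on $W_0$. Then $\partial_hG=0$ almost surely on
$\{G=0\}$.
\end{lem}

\begin{proof}
Let $E=\{G=0,\ \partial_hG\neq0\}$. For $x\in W_0$, each $\lambda$ with
$x+\lambda h\in E$ is an isolated zero of $\lambda\mapsto G(x+\lambda h)$, so
there are only countably many. By Fubini's theorem, $\PP(E-\lambda h)=0$ for
some $\lambda$. Now (T) gives $\PP(E)=0$.
\end{proof}

Fix $s<t$ and $f\in C_c^\infty(\R^d)$. Let $e_1,\ldots,e_d$ be the standard
basis, and put
\[
F(x)=\int_s^tf(x_u)\,dx^2_u,\qquad x\in W_0,
\]
where $x^2$ is the second coordinate of $x$. This function is Borel, being a
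pointwise limit of continuous functions.

\begin{lem}\label{lem:area}
Let $x\in W_0$ and $h,k\in C_c^\infty((s,t);\R)$. Then
$F(x+\lambda he_1+\mu ke_2)$ is smooth in $(\lambda,\mu)$, and
\begin{equation}\label{eq:area}
\big(\partial_{ke_2}\partial_{he_1}F-\partial_{he_2}\partial_{ke_1}F\big)(x)
=\int_s^t\partial_1f(x_u)\,(h_u\dot k_u-k_u\dot h_u)\,du.
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{thm:pair}, the lifts of $(x^{(n)},h^{(n)},k^{(n)})$ converge to
a geometric rough path $\mathbf Z$ over $\R^{d+2}$. In coordinates
$(y,a,b)\in\R^d\times\R\times\R$, the number $F(x+\lambda he_1+\mu ke_2)$ is
the integral along $\mathbf Z$, over $[s,t]$, of the one form
\[
f(y+\lambda ae_1+\mu be_2)\,(dy^2+\mu\,db),
\]
since this is so for the interpolations. The integral is a continuous linear
function of the form, so we may differentiate in $(\lambda,\mu)$ under the
integral sign. Thus $\partial_{ke_2}\partial_{he_1}F(x)$ is the integral of
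\[
ab\,\partial_1\partial_2f(y)\,dy^2+\partial_1f(y)\,a\,db.
\]
Exchanging $h$ and $k$ exchanges $a$ and $b$, and leaves the first term
unchanged. The left side of \eqref{eq:area} is therefore the integral of
$\partial_1f(y)(a\,db-b\,da)$. This equals the right side, because
$x^{(n)}\to x$ uniformly and $(h^{(n)},k^{(n)})\to(h,k)$ in $1$-variation.
\end{proof}

\begin{prop}\label{prop:nondeg}
Almost surely on $\{F=0\}$, we have $\partial_1f(x_u)=0$ for all $u\in(s,t)$.
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:zero} twice to each term, we see that the left side of
\eqref{eq:area} vanishes almost surely on $\{F=0\}$. Take $k_u=uh_u$, so that
$h_u\dot k_u-k_u\dot h_u=|h_u|^2$. Then
\[
\int_s^t\partial_1f(x_u)\,|h_u|^2\,du=0\qquad\text{almost surely on }\{F=0\}.
\]
Use this for one nonzero $h$ supported in each subinterval of $(s,t)$ with
rational endpoints. The continuous function $u\mapsto\partial_1f(x_u)$ then has
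a zero in each of these subintervals, so it vanishes identically.
\end{proof}

Given a cube $Q$ with centre $c$ and edge length $2\eta$, let
$\phi_Q=f(y)\,dy^2$, where
\begin{equation}\label{eq:form}
f(y)=\prod_{i=1}^d\beta\Big(\frac{y^i-c^i}{\eta}\Big),\qquad
\beta(r)=e^{-1/(1-r^2)}\mathbf1_{\{|r|<1\}}.
\end{equation}
Then $\partial_1f\neq0$ on $Q\setminus\{y^1=c^1\}$. By (B), almost surely
$x^1_r\neq c^1$ for all rational $r\in(0,1)$. If such a path visits $Q$ during
$(s,t)$, it does so at a rational time $r$, and there
$\partial_1f(x_r)\neq0$. Proposition \ref{prop:nondeg} now gives (C).

It remains to check (L) and (T) for the processes in Theorem \ref{thm:gauss}.
Let $\PP$ be the law of a centred continuous Gaussian process with independent
components. We use two classical results.
\begin{itemize}
\item If the covariance has finite $\rho$-variation, dominated by a 2D control,
for some $1\leqslant\rho<2$, then for $2\rho<p<4$ the lifts of the piecewise
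linear interpolations converge in probability in $d_p$ to the canonical lifting
(\cite{FV10}, Theorem 15.33; see also \cite{CQ02}). Passing to a subsequence
gives (L).
\item If the Cameron-Martin space $\mathcal H$ contains $\mathcal D$, then (T)
holds by the Cameron-Martin theorem.
\end{itemize}
The class in \cite{BG15} is defined by three conditions (G1)--(G3). Condition
(G1) includes the first hypothesis above. Condition (G3) includes
$C_0^{1+H-}\subset\mathcal H$, and hence the second. Nothing else in
(G1)--(G3) is needed. We check the three named examples directly.

\subsection{Fractional Brownian Motion with $H>1/4$}

For $H\leqslant1/2$, the covariance condition holds with any
$\rho\in(\frac1{2H},2)$ by \cite{FV10}, Proposition 15.5. For $H>1/2$ it holds
with $\rho=1$, since the mixed derivative $H(2H-1)|t-s|^{2H-2}$ of the
covariance is integrable. By \cite{DU99}, $\mathcal H=I^{H+1/2}(L^2)$, where
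$I^\alpha$ is the Riemann-Liouville fractional integral. Every
$h\in\mathcal D$ belongs to this space, because
$h=I^2\ddot h=I^{H+1/2}(I^{3/2-H}\ddot h)$.

\subsection{The Ornstein-Uhlenbeck Process}

Let $dX=-X\,dt+dB$ and $X_0=0$, where $B$ is a Brownian motion. The mixed
derivative of the covariance $\frac12(e^{-|t-s|}-e^{-t-s})$ is a finite signed
measure, so we may take $\rho=1$. Translating $B$ by
$h+\int_0^\cdot h_u\,du$ translates $X$ by $h$, which gives (T).

\subsection{The Brownian Bridge}

Let $X_t=B_t-tB_1$. The covariance is $s\wedge t-st$, and again $\rho=1$. Since
every $h\in\mathcal D$ vanishes at time $1$, translating $B$ by $h$ translates
$X$ by $h$. This gives (T) and completes the proof of Theorem \ref{thm:gauss}.

\section{A Lifting Which Does Not Respect Pauses}

This section justifies Remark \ref{rem:convention}. It is not used in the
proofs above.

\begin{prop}
There are a law $\PP$ and a lifting satisfying (A), (B), (C) such that, outside
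any null set, one can find two paths with the same signature which do not
differ by an element of $\mathcal R$.
\end{prop}

\begin{proof}
Let $B$ be a Brownian motion with its canonical lifting, and let $U$ be uniform
on $(0,1)$ and independent of $B$. Put
\[
Y_t=B_{(t/U)\wedge1},\qquad a_t=(t-U)^+(1-t).
\]
Lift $Y$ on $[0,U]$ by time changing the lifting of $B$, and on $[U,1]$ by the
pure area increments $\exp((a_t-a_s)[e_1,e_2])$. The result is weakly geometric
with finite $p$-variation for all $2<p<3$, and hence geometric for all such $p$
(\cite{FV10}, Chapter 8). Since $a_U=a_1$, the paths $Y$ and $B$ have the same
signature.

Let $\PP$ be the average of the laws of $B$ and $Y$. Almost surely $B$ has no
pause, while $Y$ has the single maximal pause $[U,1]$. So the two laws are
mutually singular, and $Y$ determines $(B,U)$. The lifting is therefore a
function of the path, and (A) holds. Assumption (B) is clear.

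We check (C) with the forms \eqref{eq:form}. For $B$ it was proved in
Section 6. For $Y$, condition on $U$ and write
\[
\int_s^t\phi_Q(dY)=\int_{(s/U)\wedge1}^{(t/U)\wedge1}\phi_Q(dB)
+(a_t-a_s)\,\partial_1f(B_1).
\]
Suppose that $s<U$. The last term is unchanged when $B$ is translated by an
element of $\mathcal D$, so the proof of Proposition \ref{prop:nondeg} applies
to the whole right side. As before, that side is almost surely nonzero when $B$
visits $Q$ during $(s/U,(t/U)\wedge1)$, which is when $Y$ visits $Q$ during
$(s,t)$. Suppose instead that $s\geqslant U$. Only the last term remains, and a
visit means that $B_1\in Q$. Almost surely on this event
$\partial_1f(B_1)\neq0$ and $a_t-a_s=(t-s)(1+U-s-t)\neq0$. Thus (C) holds.

Finally, if $\mathcal N$ is $\PP$-null, then almost surely both $B$ and $Y$ lie
outside $\mathcal N$. They have the same signature, and exactly one of them has
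a pause.
\end{proof}

\end{document}
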